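\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bF}{\mathbf{F}}

\begin{document}

\begin{center}
{\Large\bf A Short Proof of the Secret Key--Private Key\\[1mm]
Capacity Region for Three Terminals}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The source model is considered in which three terminals use public discussion to agree on a secret key (SK), while two of them also agree on a private key (PK) that is hidden from the third. Ye and Narayan gave an outer bound on the rates of the two keys. Zhang, Lai, Liang and Wang showed that it is tight by achieving its missing corner points case by case. This paper gives a simpler proof, in which one random binning scheme with explicit rates achieves the whole bound for every source. The only coding result needed is the Slepian--Wolf theorem: whenever four Slepian--Wolf decoders succeed, secrecy and uniformity of both keys follow from Fano's inequality.
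\end{abstract}

\section{Introduction}\label{sec:introduction}

Maurer \cite{Maurer93} and Ahlswede and Csisz\'ar \cite{AC93} showed that two terminals with correlated observations can agree on a secret key even when an eavesdropper hears everything they say. Csisz\'ar and Narayan \cite{CN04} found the secret key capacity for any number of terminals. In their scheme the terminals first become omniscient, that is, they recover all the sources by distributed source coding \cite{SW73}, and then extract a key from what has not been disclosed.

Ye and Narayan \cite{YN05} posed a problem with two keys. Terminals $\cX$, $\cY$ and $\cZ$ are to share a secret key (SK), and $\cX$ and $\cY$ are also to share a private key (PK) unknown to $\cZ$. They proved an outer bound, which is a polygon with three possible shapes, and achieved it for one shape. Zhang, Lai, Liang and Wang \cite{ZLLW14} settled the other two. Their proof builds one code for each of two missing corner points, takes the remaining corner points from \cite{CN04,YN05}, and concludes by time sharing. Secrecy is derived from a concentration lemma for bin sizes and three conditional variants of it, and uniformity from a further lemma. We know of no other proof of this theorem. For a different two-key model, a cellular network with a helper, Zhang, Liang, Lai and Shamai \cite{ZLLS15} later achieved the cut-set bound by a unified strategy. A general tool for the secrecy of bin indices is the theorem of Yassaee, Aref and Gohari \cite{YAG14} on the output statistics of random binning, which is applied alongside the Slepian--Wolf theorem.

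The contribution of this paper is a proof of the theorem of \cite{ZLLW14} that needs no cases, corner points or time sharing, and no lemma on secrecy or uniformity. We choose the rates so that the three public messages and the two keys together form a Slepian--Wolf code of minimum total rate. Such a code has no redundancy, so its published part says almost nothing about its withheld part.

The ingredients are not new. The code has the same form as the one used for case~3 in \cite{ZLLW14}, and making terminals omniscient is the idea of \cite{CN04}. Bounding an equivocation by giving extra indices to a fictitious decoder and applying Fano's inequality goes back to Wyner \cite{Wyner75}. What we add is a choice of rates for which this elementary device handles both keys along the entire boundary.

Section~\ref{sec:model} fixes the model, and Section~\ref{sec:main} states the theorem. Section~\ref{sec:proof} proves it, and Section~\ref{sec:conclusion} concludes. Two known results are used, the Slepian--Wolf theorem and the outer bound. Both are also used in \cite{ZLLW14}, and the appendices prove them so that nothing has to be looked up.

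\section{System Model}\label{sec:model}

We use the model of \cite{YN05,ZLLW14}. Let $(X^n,Y^n,Z^n)$ consist of $n$ independent copies of a triple $(X,Y,Z)$ with finite alphabets $\cX,\cY,\cZ$. The three sequences are observed by three terminals, which are named after the alphabets. The terminals speak in turn on a noiseless public channel for any finite number of rounds. Each message is a function of the speaker's sequence and the earlier messages. The eavesdropper sees only the list $\bF$ of all messages. Logarithms are to base~2, and $t^+=\max\{t,0\}$.

We call $U$ \emph{$\epsilon$-recoverable} from $V$ if some function of $V$ differs from $U$ with probability less than $\epsilon$.

\begin{definition}\label{def:keys}
Random variables $K_S,K_P$ with finite alphabets $\cK_S,\cK_P$ form an $\epsilon$-(SK, PK) pair if the following hold.
\begin{itemize}
\item Recovery: both keys are $\epsilon$-recoverable from $(X^n,\bF)$ and from $(Y^n,\bF)$, and $K_S$ is also $\epsilon$-recoverable from $(Z^n,\bF)$.
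\item Secrecy: $I(K_S;\bF)<n\epsilon$ and $I(K_P;\bF,Z^n)<n\epsilon$.
\item Uniformity: $\log|\cK_S|-H(K_S)\le n\epsilon$ and $\log|\cK_P|-H(K_P)\le n\epsilon$.
\end{itemize}
\end{definition}

\begin{definition}\label{def:rates}
A pair $(R_S,R_P)$ of nonnegative numbers is achievable if, for all $\epsilon,\delta>0$ and all large $n$, some public discussion yields an $\epsilon$-(SK, PK) pair with $H(K_S)>n(R_S-\delta)$ and $H(K_P)>n(R_P-\delta)$. The set of achievable pairs is the SK-PK capacity region.
\end{definition}

\section{Main Results}\label{sec:main}

\subsection{Preliminaries}

We first recall the outer bound.

\begin{theorem}[Ye and Narayan \cite{YN05}]\label{th:outer}
Every achievable pair satisfies
\begin{align}
R_S&\le I(Z;XY),\label{eq:o1}\\
R_P&\le I(X;Y|Z),\label{eq:o2}\\
R_S+R_P&\le \min\{I(X;YZ),\,I(Y;XZ)\},\label{eq:o3}\\
2R_S+R_P&\le H(X)+H(Y)+H(Z)-H(XYZ).\label{eq:o4}
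\end{align}
\end{theorem}
\begin{proof}
A proof is included in Appendix~\ref{app:outer}.
\end{proof}

We also need the Slepian--Wolf theorem in its random binning form. A \emph{random binning with $k$ bits} assigns an independent, uniformly distributed $k$-bit string to each element of a set. Binnings are drawn independently of the sources.

\begin{lemma}[Slepian and Wolf \cite{SW73}, Cover \cite{Cover75}]\label{le:sw}
Let $(U^n,V^n,W^n)$ consist of $n$ independent copies of a finite-valued triple $(U,V,W)$. Let $\eta>0$, and suppose that
\[
a\ge H(U|VW),\qquad b\ge H(V|UW),\qquad a+b\ge H(UV|W).
\]
Let $f$ and $g$ be independent random binnings with at least $n(a+\eta)$ and $n(b+\eta)$ bits. Then $(U^n,V^n)$ can be decoded from $(f(U^n),g(V^n),W^n)$ with an error probability whose average over $f,g$ tends to zero as $n\to\infty$.
\end{lemma}
\begin{proof}
The standard argument is recalled in Appendix~\ref{app:sw}.
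\end{proof}

\subsection{Main Theorem}

The following statement contains the main theorem of \cite{ZLLW14} together with the case treated in \cite{YN05}.

\begin{theorem}\label{th:main}
For every source $(X,Y,Z)$, every nonnegative pair $(R_S,R_P)$ satisfying \eqref{eq:o1}--\eqref{eq:o4} is achievable. These four inequalities therefore describe the SK-PK capacity region.
\end{theorem}

The case distinction disappears once \eqref{eq:o2}--\eqref{eq:o4} are merged into one inequality. Put
\[
\alpha=R_S-I(Y;Z),\qquad \beta=R_S-I(X;Z).
\]
By the chain rule,
\begin{equation}\label{eq:chain}
\begin{aligned}
I(Y;XZ)&=I(X;Y|Z)+I(Y;Z),\\
I(X;YZ)&=I(X;Y|Z)+I(X;Z),\\
H(X)+H(Y)+H(Z)-H(XYZ)&=I(X;Y|Z)+I(Y;Z)+I(X;Z).
\end{aligned}
\end{equation}
Thus \eqref{eq:o2}--\eqref{eq:o4} say that $R_P+t\le I(X;Y|Z)$ for each $t\in\{0,\alpha,\beta,\alpha+\beta\}$. The largest of these four numbers is $\alpha^++\beta^+$, so they are equivalent to
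\begin{equation}\label{eq:merged}
R_P+\alpha^++\beta^+\le I(X;Y|Z).
\end{equation}
The rates of the code are read off from \eqref{eq:merged}.

\section{Achievability Proof}\label{sec:proof}

Subsection~\ref{ssec:technical} proves Theorem~\ref{th:main}. Subsection~\ref{ssec:intuition} is commentary and is not needed for the proof.

\subsection{Technical Proof}\label{ssec:technical}

Let $R_S,R_P\ge0$ satisfy \eqref{eq:o1} and \eqref{eq:merged}. Lowering $R_P$ preserves achievability, so we may assume that \eqref{eq:merged} holds with equality. Given $\epsilon,\delta>0$, fix $\eta$ with $0<5\eta<\min\{\epsilon,\delta\}$.

\medskip
\underline{Choice of Rates}: Define
\begin{equation}\label{eq:rates}
r_X=H(X|YZ)+\alpha^+,\qquad r_Y=H(Y|XZ)+\beta^+,\qquad r_Z=H(Z)-R_S.
\end{equation}
Then
\begin{gather}
r_X\ge H(X|YZ),\qquad r_Y\ge H(Y|XZ),\qquad r_Z\ge H(Z|XY),\label{eq:single}\\
r_X+r_Z\ge H(XZ|Y),\qquad r_Y+r_Z\ge H(YZ|X),\label{eq:pair}\\
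r_X+r_Y+R_P=H(XY|Z),\qquad r_Z+R_S=H(Z).\label{eq:tight}
\end{gather}
Indeed, the bound on $r_Z$ in \eqref{eq:single} is \eqref{eq:o1}. For \eqref{eq:pair}, the inequality $\alpha^+\ge\alpha$ gives $r_X+r_Z\ge H(X|YZ)+H(Z|Y)$, and the other bound is symmetric. For \eqref{eq:tight}, equality in \eqref{eq:merged} gives $r_X+r_Y+R_P=H(X|YZ)+H(Y|XZ)+I(X;Y|Z)=H(XY|Z)$.

\medskip
\underline{Codebook Generation}: Draw five independent random binnings, two of $\cX^n$, one of $\cY^n$ and two of $\cZ^n$. Applied to the sources, they produce the following indices.
\begin{center}
\begin{tabular}{l|ccccc}
index & $F_X$ & $K_P$ & $F_Y$ & $F_Z$ & $K_S$\\ \hline
computed from & $X^n$ & $X^n$ & $Y^n$ & $Z^n$ & $Z^n$\\
rate & $r_X$ & $R_P$ & $r_Y$ & $r_Z$ & $R_S$
\end{tabular}
\end{center}
An index of rate $r$ is given $\lceil n(r+\eta)\rceil$ bits. The pair $(F_X,K_P)$ is then itself a random bin index of $X^n$, and $(F_Z,K_S)$ is one of $Z^n$.

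\medskip
\underline{Encoding and Transmission}: Each terminal speaks once, and $\bF=(F_X,F_Y,F_Z)$. The indices $K_S$ and $K_P$ are withheld and serve as the keys.

\medskip
\underline{Decoding}: By \eqref{eq:single}--\eqref{eq:tight}, Lemma~\ref{le:sw} applies to each row below. In the last row, $V$ and $W$ are constants.
\begin{center}
\begin{tabular}{c|c|c|c|c}
decoder & recovers & from indices & side information & $(a,b)$\\ \hline
D1 & $Y^n,Z^n$ & $F_Y,\ F_Z$ & $X^n$ & $(r_Y,\ r_Z)$\\
D2 & $X^n,Z^n$ & $F_X,\ F_Z$ & $Y^n$ & $(r_X,\ r_Z)$\\
D3 & $X^n,Y^n$ & $(F_X,K_P),\ F_Y$ & $Z^n$ & $(r_X+R_P,\ r_Y)$\\
D4 & $Z^n$ & $(F_Z,K_S)$ & none & $(r_Z+R_S,\ 0)$
\end{tabular}
\end{center}
Terminal $\cX$ runs D1 and terminal $\cY$ runs D2. Decoders D3 and D4 appear only in the analysis.

\medskip
\underline{Existence of a Codebook}: The average of the sum of the four error probabilities tends to zero. For each $n$, fix a codebook for which the sum is at most its average. From now on only the sources are random.

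\medskip
\underline{Key Generation}: Terminal $\cZ$ computes $K_S$ from $Z^n$. With probability tending to one, $\cX$ and $\cY$ know all three sequences and compute both keys. The recovery condition thus holds for large $n$.

\medskip
\underline{Analysis of Secrecy and Uniformity}: Fano's inequality for D3 gives
\begin{align*}
nH(XY|Z)&\le H(F_X,F_Y,K_P|Z^n)+o(n)\\
&\le n(r_X+r_Y+2\eta)+H(K_P|\bF,Z^n)+o(n).
\end{align*}
The second step uses the chain rule, bounds the entropies of $F_X$ and $F_Y$ by their lengths, and uses that $F_Z$ is a function of $Z^n$. Next, D4 followed by D3 recovers all three sequences from $(\bF,K_S,K_P)$. Fano's inequality and the lengths of $\bF$ and $K_P$ give
\begin{align*}
nH(XYZ)&\le H(\bF,K_S,K_P)+o(n)\\
&\le n(r_X+r_Y+r_Z+R_P+4\eta)+H(K_S|\bF)+o(n).
\end{align*}
Substituting \eqref{eq:tight} into these two bounds, we obtain
\[
H(K_P|\bF,Z^n)\ge n(R_P-2\eta)-o(n),\qquad H(K_S|\bF)\ge n(R_S-4\eta)-o(n).
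\]
Let $K$ be either key, with alphabet $\cK$ and rate $R$. Let $C=\bF$ if $K=K_S$, and $C=(\bF,Z^n)$ if $K=K_P$. Then
\[
n(R-4\eta)-o(n)\;\le\; H(K|C)\;\le\; H(K)\;\le\;\log|\cK|\;\le\; n(R+\eta)+1.
\]
The two inner gaps in this chain are $I(K;C)$ and $\log|\cK|-H(K)$. Each is at most $5n\eta+o(n)$, which is less than $n\epsilon$ for large $n$. These are the secrecy and uniformity conditions. The chain also shows that $H(K)>n(R-\delta)$ for large $n$. Hence $(R_S,R_P)$ is achievable, and together with Theorem~\ref{th:outer} this proves Theorem~\ref{th:main}.\hfill$\square$

\subsection{Intuitive Justification of Secrecy}\label{ssec:intuition}

The difficulty identified in \cite{ZLLW14} is that $\cX$ and $\cY$ must help each other to learn $Z^n$ without telling the public more about it. Decoder D3 shows why this happens automatically. The string $(F_X,F_Y,K_P)$ describes $(X^n,Y^n)$ to someone who knows $Z^n$, at essentially the least possible rate $H(XY|Z)$. If a noticeable part of it could be predicted from $Z^n$, it could be compressed below that rate. It is therefore nearly uniform and nearly independent of $Z^n$, in the sense of normalized entropy. This one fact protects both keys: $K_P$ is hidden from $\cZ$, and $(F_X,F_Y)$ says almost nothing about the pair $(F_Z,K_S)$. By D4, that pair is also a description of minimum rate, so $F_Z$ says almost nothing about $K_S$.

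The shape of the region can be seen in \eqref{eq:merged}. The quantity $I(X;Y|Z)$ is a budget, shared among the private key, the help $\alpha^+$ that $\cX$ gives to $\cY$, and the help $\beta^+$ that $\cY$ gives to $\cX$. The corner points called T and P in \cite{ZLLW14} are where one terminal, and then the other, begins to need help. At their point Q, where $R_S=I(Z;XY)$, the rates \eqref{eq:rates} become $H(X|Y)$, $H(Y|X)$ and $H(Z|XY)$. Up to slack terms, these are the rates of their code for case~3.

\section{Conclusion}\label{sec:conclusion}

We have derived the achievability of the three-terminal SK-PK capacity region from the Slepian--Wolf theorem and Fano's inequality. One non-interactive scheme covers all sources and all rate pairs. Random binning is needed only to make four decoders reliable. Any other encoders of the same lengths for which D1--D4 succeed produce secret and nearly uniform keys by the same argument.

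\appendix
\bigskip
\noindent{\Large\bf Appendix}

\section{Proof of Lemma \ref{le:sw}}\label{app:sw}

Write $u,v,w$ for sequences of length $n$. Let $T$ be the set of triples of positive probability such that
\[
p(u|v,w)\ge2^{-n(a+\eta/2)},\qquad p(v|u,w)\ge2^{-n(b+\eta/2)},\qquad p(u,v|w)\ge2^{-n(a+b+\eta/2)}.
\]
By the law of large numbers, $\Pr\{(U^n,V^n,W^n)\in T\}\to1$. Given $w$, the decoder looks for a unique pair $(u',v')$ that has the received indices and satisfies $(u',v',w)\in T$.

Suppose that the true triple $(u,v,w)$ lies in $T$, and consider the other pairs with $(u',v',w)\in T$. Since conditional probabilities sum to one, at most $2^{n(a+\eta/2)}$ of them differ from $(u,v)$ only in the first entry, at most $2^{n(b+\eta/2)}$ only in the second, and at most $2^{n(a+b+\eta/2)}$ in both. A pair of each kind has the received indices with probability at most $2^{-n(a+\eta)}$, $2^{-n(b+\eta)}$ and $2^{-n(a+b+2\eta)}$, respectively. The average error probability is therefore at most
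$\Pr\{(U^n,V^n,W^n)\notin T\}+3\cdot2^{-n\eta/2}$, which tends to zero.\hfill$\square$

\section{Proof of Theorem \ref{th:outer}}\label{app:outer}

We use standard converse arguments for key agreement \cite{Maurer93,AC93,CN04}. Let $(R_S,R_P)$ be achievable, and take keys as in Definition~\ref{def:rates} with $\delta=\epsilon<1/2$. Let $K$ be either key, with alphabet $\cK$ and rate $R$. Suppose that $K$ is $\epsilon$-recoverable from $(A,C)$ and from $(B,C)$, and that $I(K;C)<n\epsilon$. By uniformity and Fano's inequality,
\begin{align*}
\log|\cK|-2n\epsilon\le H(K|C)&\le I(A;B|C)+H(K|A,C)+H(K|B,C)\\
&\le I(A;B|C)+2+2\epsilon\log|\cK|.
\end{align*}
Since $\log|\cK|\ge H(K)>n(R-\epsilon)$, it follows that $I(A;B|C)\ge n(R-\gamma)$, where $\gamma=(2R_S+2R_P+3)\epsilon+2/n$. In particular,
\begin{equation}\label{eq:three}
\begin{gathered}
I(X^n;Z^n|\bF)\ge n(R_S-\gamma),\qquad I(Y^n;Z^n|\bF)\ge n(R_S-\gamma),\\
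I(X^n;Y^n|Z^n,\bF)\ge n(R_P-\gamma).
\end{gathered}
\end{equation}

Now define
\[
J(A_1;\dots;A_k|C)=\sum_{i=1}^kH(A_i|C)-H(A_1,\dots,A_k|C),
\]
which equals $I(A_1;A_2|C)$ when $k=2$. Suppose that $G$ is a function of $(A_j,C)$ for some $j$. Adding $G$ to the conditioning lowers both $H(A_j|C)$ and $H(A_1,\dots,A_k|C)$ by exactly $H(G|C)$, and raises none of the other entropies. Hence it does not increase $J$. Applying this to the messages of $\bF$ one at a time gives the first inequality in each line below. The second follows from \eqref{eq:three} and the identities \eqref{eq:chain} for the sequences conditioned on $\bF$.
\begin{alignat*}{2}
nI(Z;XY)&\ge I(Z^n;X^nY^n|\bF)&&\ge n(R_S-\gamma),\\
nI(X;Y|Z)&\ge I(X^n;Y^n|Z^n,\bF)&&\ge n(R_P-\gamma),\\
nI(X;YZ)&\ge I(X^n;Y^nZ^n|\bF)&&\ge n(R_S+R_P-2\gamma),\\
nI(Y;XZ)&\ge I(Y^n;X^nZ^n|\bF)&&\ge n(R_S+R_P-2\gamma),\\
nJ(X;Y;Z)&\ge J(X^n;Y^n;Z^n|\bF)&&\ge n(2R_S+R_P-3\gamma).
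\end{alignat*}
Dividing by $n$, and letting $n\to\infty$ and then $\epsilon\to0$, gives \eqref{eq:o1}--\eqref{eq:o4}.\hfill$\square$

\begin{small}
\begin{thebibliography}{10}

\bibitem{Maurer93}
U.~M. Maurer.
Secret key agreement by public discussion from common information.
\emph{IEEE Trans. Inform. Theory}, 39(3):733--742, 1993.

\bibitem{AC93}
R.~Ahlswede and I.~Csisz\'ar.
Common randomness in information theory and cryptography, Part I: Secret sharing.
\emph{IEEE Trans. Inform. Theory}, 39(4):1121--1132, 1993.

\bibitem{CN04}
I.~Csisz\'ar and P.~Narayan.
Secrecy capacities for multiple terminals.
\emph{IEEE Trans. Inform. Theory}, 50(12):3047--3061, 2004.

\bibitem{SW73}
D.~Slepian and J.~K. Wolf.
Noiseless coding of correlated information sources.
\emph{IEEE Trans. Inform. Theory}, 19(4):471--480, 1973.

\bibitem{YN05}
C.~Ye and P.~Narayan.
The secret key--private key capacity region for three terminals.
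In \emph{Proc. IEEE Int. Symp. Information Theory}, 2005. arXiv:cs/0511047.

\bibitem{ZLLW14}
H.~Zhang, L.~Lai, Y.~Liang, and H.~Wang.
The capacity region of the source-type model for secret key and private key generation.
arXiv:1404.6471, 2014.

\bibitem{ZLLS15}
H.~Zhang, Y.~Liang, L.~Lai, and S.~Shamai (Shitz).
Two-key generation for a cellular model with a helper.
In \emph{Proc. IEEE Int. Symp. Information Theory}, pages 715--719, 2015.

\bibitem{YAG14}
M.~H. Yassaee, M.~R. Aref, and A.~Gohari.
Achievability proof via output statistics of random binning.
\emph{IEEE Trans. Inform. Theory}, 60(11):6760--6786, 2014. arXiv:1203.0730.

\bibitem{Wyner75}
A.~D. Wyner.
The wire-tap channel.
\emph{Bell Syst. Tech. J.}, 54(8):1355--1387, 1975.

\bibitem{Cover75}
T.~M. Cover.
A proof of the data compression theorem of Slepian and Wolf for ergodic sources.
\emph{IEEE Trans. Inform. Theory}, 21(2):226--228, 1975.

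\end{thebibliography}
\end{small}

\end{document}
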